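\documentclass[a4paper,11pt]{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb,xspace}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newcommand{\abar}{\bar{a}}
\newcommand{\xbar}{\bar{x}}
\newcommand{\ybar}{\bar{y}}
\newcommand{\zbar}{\bar{z}}
\newcommand{\reducesto}{\leq_{\mathrm{T}}}
\newcommand{\GFtwo}{\ensuremath{\mathrm{GF}(2)}\xspace}
\newcommand{\rationals}{\mathbb{Q}}
\newcommand{\FP}{\ensuremath{\mathsf{FP}}\xspace}
\newcommand{\numP}{\ensuremath{\mathsf{\#P}}\xspace}
\newcommand{\FPnumP}{\ensuremath{\mathsf{FP}^{\mathsf{\#P}}}\xspace}
\newcommand{\numCSP}{\ensuremath{\mathrm{\#CSP}}\xspace}
\newcommand{\clone}{\langle\Gamma\rangle}
\newcommand{\smat}[1]{\bigl(\begin{smallmatrix}#1\end{smallmatrix}\bigr)}

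\title{A Short Proof of the Dichotomy for\\
       Weighted Boolean \#CSP with Mixed Signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    We give a short proof of the theorem of Bulatov, Dyer, Goldberg,
    Jalsenius and Richerby that classifies Boolean counting constraint
    satisfaction problems with rational weights of either sign.  We view
    each function that a constraint language can express as a matrix with
    two rows.  If some such pair of rows is neither linearly dependent nor
    orthogonal, then one interpolation argument proves hardness.  If
    there is no such pair, then elementary linear algebra puts the
    language in one of the two tractable classes.  The only hardness
    result we assume is that for counting independent sets in a graph.
\end{abstract}


\section{Introduction}

The subject of this paper is the dichotomy for weighted Boolean constraint
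satisfaction due to Bulatov, Dyer, Goldberg, Jalsenius and
Richerby~\cite{BDGJR}.  They showed that, for a finite set $\Gamma$ of
rational-valued functions of Boolean variables, the associated partition
function can be computed in polynomial time if $\Gamma$ lies in one of two
explicit classes, and is \FPnumP-complete otherwise.

Our contribution is a simpler proof of the whole of this theorem.  It rests
on one condition.  Fixing the first argument of a function to $0$ and
to~$1$ gives two vectors, which we call its \emph{rows}.  We ask that, for
every function expressible from $\Gamma$, the rows be linearly dependent or
orthogonal.  This condition governs the support, the magnitudes and the
signs of the functions alike.  Hence we need to prove only one problem
hard, and we do not need to treat non-negative weights first.


\subsection{Weighted \#CSP}

A \emph{constraint language} is a finite set $\Gamma$ of functions
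$f\colon\{0,1\}^k\to\rationals$, where the arity $k\geq 1$ may vary
with~$f$.  An \emph{instance} $I$ consists of a finite set $V$ of
variables and a list $C$ of \emph{constraints} $f(v_1,\dots,v_k)$, with
$f\in\Gamma$ and $v_1,\dots,v_k\in V$.  As in~\cite{BDGJR}, constraints may
be repeated, and so may the variables within a constraint.  The problem
$\numCSP(\Gamma)$ asks for the \emph{partition function}
\begin{equation*}
    Z(I)=\sum_{\sigma\colon V\to\{0,1\}} W(\sigma)\,,
    \quad\text{where}\quad
    W(\sigma)=\prod_{f(v_1,\dots,v_k)\in C}
                  f(\sigma(v_1),\dots,\sigma(v_k))
\end{equation*}
is the \emph{weight} of the \emph{configuration} $\sigma$.


\subsection{Related work}

Creignou and Hermann~\cite{CH} classified the unweighted Boolean problems,
and Dyer, Goldberg and Jerrum~\cite{DGJ} those with non-negative weights.
The proof for mixed signs in~\cite{BDGJR} builds on the latter paper.  It
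imports the hardness arguments of~\cite{DGJ} for non-affine supports, for
functions not of product type and for functions not pure affine, together
with a case of the theorem of Bulatov and Grohe~\cite{BG}.  It then handles
signs using a table of twenty cubic polynomials and a separate reduction for
functions of product type.  Cai, Lu and Xia~\cite{CLX} independently proved
the more general dichotomy for complex weights, by reducing to functions of
small arity and analysing those; see also the book~\cite{CCbook}.  We use
none of these classifications, and we do not treat complex weights.

Linearly dependent or orthogonal rows are a familiar feature of tractable
counting problems.  They appear in the work of Goldberg, Grohe, Jerrum and
Thurley on graph homomorphisms~\cite{GGJT}, and our condition is a two-row
variant, without the blocks, of Cai and Chen's Block
Orthogonality~\cite{CC}.  Obtaining hardness from a Gram matrix and the
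Cauchy--Schwarz inequality is likewise standard~\cite{CC,SC}.  The closest
work in spirit is that of Liu and Meng~\cite{LM}, who recently proved that
Block Orthogonality implies the other two conditions in Cai and Chen's
criterion, over any finite domain.  What we add is a direct passage from the
two-row condition to the explicit Boolean classes, given in
Section~\ref{sec:Structure}.

We retain several devices from the earlier proofs.  The pinning argument,
the induction on arity for supports, and the use of a non-constant unary
weight to separate the two tractable classes come from~\cite{DGJ}.  Squaring
to remove signs, and restricting a sign polynomial to three variables, are
as in~\cite{BDGJR}.  Interpolation by repeating constraints is a standard
technique~\cite{Val,DG}, and the two algorithms are
known~\cite{BDGJR,CLX}.  We prove everything that we use, apart from
Theorem~\ref{thm:IS} below.


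\subsection{Complexity}
\label{sec:Complexity}

We write $\reducesto$ for polynomial-time Turing reducibility, and hardness
always refers to such reductions.  Our source of hardness is the following
classical result.

\begin{theorem}[\cite{Val,PB}]
\label{thm:IS}
    Counting the independent sets of a given graph is \numP-hard.
\end{theorem}

Let $K$ be a common denominator of the values of the functions in $\Gamma$.
Then $K^{|C|}W(\sigma)$ is an integer computable in polynomial time.  Summing
its positive and negative values separately expresses $K^{|C|}Z(I)$ as a
difference of two functions in \numP.  So $\numCSP(\Gamma)$ is always in
\FPnumP, and it is \FPnumP-complete whenever it is \numP-hard.


\subsection{Organization of the paper}

Section~\ref{sec:Notation} defines the tractable classes and the condition
on rows.  Section~\ref{sec:Dichotomy} states the dichotomy and gives the
algorithms.  We show in Section~\ref{sec:Reductions} that languages
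violating the condition are hard, and in Section~\ref{sec:Structure} that
all other languages belong to a tractable class.
Section~\ref{sec:Proof} combines these facts.


\section{Some notation}
\label{sec:Notation}

Tuples are written $\xbar,\ybar,\dots$, and $[P]$ is $1$ if the statement
$P$ holds and $0$ otherwise.  We put $\delta_c(x)=[x=c]$,
$\chi_=(x,y)=[x=y]$ and $\chi_{\neq}(x,y)=[x\neq y]$.  Polynomials over
\GFtwo are taken to be multilinear, and \emph{linear} means of degree at
most one.  In exponents, their values are read as the integers $0$ and~$1$.

The \emph{support} of a function is the set of tuples at which it is
non-zero.  A subset of $\{0,1\}^k$ is \emph{affine} if it is the solution
set of a system of linear equations over \GFtwo.  Thus an affine set is
either empty or has size a power of two.


\subsection{Classes of functions}

The next two definitions are those of~\cite{BDGJR}.

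\begin{definition}
    A function $f$ is \emph{pure affine of degree at most $d$} if
    $f(\xbar)=w(-1)^{s(\xbar)}[\xbar\in R]$ for a rational $w>0$, an affine
    set $R$ and a polynomial $s$ over \GFtwo of degree at most~$d$.
\end{definition}

\begin{definition}
    A function $f$ is of \emph{product type of degree at most $d$} if
    $f(\xbar)=(-1)^{s(\xbar)}U_1(x_1)\cdots U_k(x_k)g(\xbar)$, where each
    $U_i$ takes non-negative rational values, $g$ is a product of terms
    $\chi_=$ and $\chi_{\neq}$, and $s$ is a polynomial over \GFtwo of
    degree at most~$d$.
\end{definition}

The sign patterns $(-1)^s$ with $s$ linear are exactly the products of unary
sign patterns.  Therefore $f$ is of product type of degree at most one if,
and only if, it is a product of terms $\chi_=$ and $\chi_{\neq}$ and
rational unary functions of arbitrary sign.  We use this description from
now on.


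\subsection{Expressible functions and their rows}

Let $\clone$ be the set of all functions of the form
\begin{equation}
\label{eq:expressible}
    F(\xbar)=\sum_{\ybar}\,\prod_{i=1}^{m} f_i(\zbar_i)\,,
\end{equation}
where each $f_i$ is in $\Gamma\cup\{\delta_0,\delta_1\}$, each $\zbar_i$ is
a tuple of variables from $\xbar$ and $\ybar$, and the sum is over all
Boolean values of $\ybar$.  We allow $F$ to have arity zero.  The set
$\clone$ contains $\Gamma$.  It is closed under permuting variables, taking
products (with any pattern of shared variables) and summing out a variable.
It is also closed under fixing a variable to a constant $c$, since this is
the same as multiplying by $\delta_c$ and summing out.

The \emph{rows} of a function $F$ of arity $k\geq1$ are the functions
$F_0(\zbar)=F(0,\zbar)$ and $F_1(\zbar)=F(1,\zbar)$.  We regard them as
vectors of length $2^{k-1}$, with the usual inner product.

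\begin{definition}
    $\Gamma$ satisfies the \emph{row condition} if the rows of every
    function in $\clone$ of positive arity are linearly dependent or
    orthogonal.
\end{definition}

\begin{example}
    The rows of $(-1)^{xy}$ are $(1,1)$ and $(1,-1)$, which are orthogonal.
    The rows of $(-1)^{xyz}$ are $(1,1,1,1)$ and $(1,1,1,-1)$, so any
    language containing this function violates the row condition.
\end{example}


\section{The dichotomy}
\label{sec:Dichotomy}

We can now state the theorem.  The two algorithms are given in this section,
and the proof is completed in Section~\ref{sec:Proof}.

\begin{theorem}[Bulatov et al.~\cite{BDGJR}]
\label{thm:main}
    Let $\Gamma$ be a constraint language.  If all its functions are pure
    affine of degree at most two, or all are of product type of degree at
    most one, then $\numCSP(\Gamma)\in\FP$.  For every other $\Gamma$, the
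    problem $\numCSP(\Gamma)$ is \FPnumP-complete.
\end{theorem}

\begin{lemma}
\label{lemma:easy-affine}
    If all functions in $\Gamma$ are pure affine of degree at most two,
    then $\numCSP(\Gamma)\in\FP$.
\end{lemma}
\begin{proof}
    After taking out the constant factors $w$, we must evaluate a sum
    $\sum_{\xbar}(-1)^{q(\xbar)}\prod_i[\ell_i(\xbar)=0]$, where $q$ has
    degree at most two and each $\ell_i$ is linear.

    Suppose there is an equation $\ell_i=0$.  If $\ell_i$ is constant,
    discard the equation or return zero, as appropriate.  Otherwise, solve
    it for one variable and substitute, removing both the equation and the
    variable.  If there are no equations, choose a variable $x$ and write
    $q=x\ell\oplus q'$, where $\ell$ is linear and neither $\ell$ nor $q'$
    involves~$x$.  Summing out $x$ replaces $(-1)^q$ by
    $2(-1)^{q'}[\ell=0]$.

    Up to a known factor, each step leaves a sum of the same form.  It also
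    decreases the number of equations plus twice the number of variables.
    So, in polynomial time, we reach a constant.
\end{proof}

\begin{lemma}
\label{lemma:easy-product}
    If all functions in $\Gamma$ are of product type of degree at most
    one, then $\numCSP(\Gamma)\in\FP$.
\end{lemma}
\begin{proof}
    Split each constraint into its unary and binary factors, and join two
    variables by an edge when they share a factor $\chi_=$ or
    $\chi_{\neq}$.  The partition function is the product of the partition
    functions of the components of this graph.  Within a component, the
    value of one variable forces all the others, so there are at most two
    terms to add.
\end{proof}


\section{Useful reductions}
\label{sec:Reductions}

This section contains all the reductions in the paper.


\subsection{Pinning}

The first shows that the functions in $\clone$ may be used freely.  The
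argument is that of Dyer, Goldberg and Jerrum~\cite{DGJ}.

\begin{lemma}
\label{lemma:pinning}
    If $\Delta\subseteq\clone$ is a constraint language, then
    $\numCSP(\Delta)\reducesto\numCSP(\Gamma)$.
\end{lemma}
\begin{proof}
    Expand each constraint by~(\ref{eq:expressible}), with fresh variables
    $\ybar$ each time.  This gives an instance $I$ over
    $\Gamma\cup\{\delta_0,\delta_1\}$ with the same partition function.  We
    may assume that no variable is constrained by both $\delta_0$ and
    $\delta_1$, as otherwise $Z(I)=0$.  Introduce variables $t_0$ and
    $t_1$, merge into $t_c$ every variable constrained by $\delta_c$, and
    delete the constraints $\delta_c$.  Call the resulting instance $J$, and
    let $Z_{bc}$ be the total weight of its configurations with $t_0=b$ and
    $t_1=c$.  Then $Z(I)=Z_{01}$.

    Query the oracle on $J$, and on $J$ with $t_0$ and $t_1$ merged.  The
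    difference of the answers is $Z_{01}+Z_{10}$.  Write $\abar'$ for the
    bitwise complement of $\abar$.  If $f(\abar)=f(\abar')$ for all
    $f\in\Gamma$ and all $\abar$, then $Z_{01}=Z_{10}$ and we are done.
    Otherwise, fix $f\in\Gamma$ and $\abar$ with $f(\abar)\neq f(\abar')$,
    add the constraint $f(t_{a_1},\dots,t_{a_k})$ to $J$ and repeat the two
    queries.  The difference is now $f(\abar)Z_{01}+f(\abar')Z_{10}$, and
    the two linear equations determine $Z_{01}$.
\end{proof}


\subsection{Interpolation}

\begin{lemma}
\label{lemma:hard}
    If $\Gamma$ violates the row condition, then $\numCSP(\Gamma)$ is
    \numP-hard.
\end{lemma}
\begin{proof}
    Let $F\in\clone$ have rows that are linearly independent and not
    orthogonal.  The function
    \begin{equation*}
        G(x,y)=\Bigl(\sum_{\zbar}F(x,\zbar)F(y,\zbar)\Bigr)^{2}
    \end{equation*}
    is in $\clone$.  It is symmetric, its four values are positive, and
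    $G(0,1)^2<G(0,0)G(1,1)$ by the Cauchy--Schwarz inequality.  Hence
    \begin{equation*}
        G(x,y)=a\,\alpha^{x+y}\gamma^{xy}
    \end{equation*}
    for rationals $a,\alpha>0$ and $\gamma>1$.  As $\alpha$ and
    $\alpha\gamma$ are not both $1$, one of the rows of $G$ is a function
    $U(y)=b\lambda^y$ with $b,\lambda>0$ and $\lambda\neq1$.  By
    Lemma~\ref{lemma:pinning} and Theorem~\ref{thm:IS}, it is enough to
    count independent sets using an oracle for $\numCSP(\{G,U\})$.

    Given a graph $(V,E)$ with $m$ edges, consider the polynomial
    \begin{equation*}
        P(s,t)=\sum_{\sigma\colon V\to\{0,1\}}\ \prod_{uv\in E}
                   s^{\sigma(u)+\sigma(v)}\,t^{\sigma(u)\sigma(v)}\,.
    \end{equation*}
    It has degree at most $2m$ in $s$ and at most $m$ in $t$, and $P(1,0)$
    is the number of independent sets.  For each edge $uv$, take $i$ copies
    of $G(u,v)$ and $j$ copies each of $U(u)$ and $U(v)$.  This instance has
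    partition function
    \begin{equation*}
        (a^i b^{2j})^m\,P(\alpha^i\lambda^j,\gamma^i)\,.
    \end{equation*}
    For fixed $i$, the points $\alpha^i\lambda^j$ with $0\leq j\leq 2m$ are
    distinct, so interpolation in $s$ gives $P(1,\gamma^i)$.  The points
    $\gamma^i$ with $0\leq i\leq m$ are also distinct, so interpolation in
    $t$ gives $P(1,0)$.  All the instances and numbers involved have
    polynomial size.
\end{proof}


\section{Consequences of the row condition}
\label{sec:Structure}

Throughout this section, we assume that $\Gamma$ satisfies the row
condition.  We first determine the supports of its functions.  Which
tractable class contains $\Gamma$ then depends only on whether $\clone$
contains a \emph{bias}, by which we mean a unary function with two distinct
positive values.


\subsection{Affine support}

\begin{lemma}
\label{lemma:support}
    Every $F\in\clone$ has affine support.
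\end{lemma}
\begin{proof}
    We use induction on the arity, the case of arity zero being trivial.
    Let $R_0$ and $R_1$ be the supports of the rows of $F$, so that the
    support of $F$ is $R=(\{0\}\times R_0)\cup(\{1\}\times R_1)$.  The sets
    $R_0$, $R_1$ and $S=R_0\cup R_1$ are the supports of $F_0$, $F_1$ and
    $\sum_x F(x,\zbar)^2$, so they are affine by induction.  If $R_0=R_1$,
    or either is empty, then $R$ is affine.

    Otherwise, the rows of the pointwise square $F^2$ are linearly
    independent, and hence orthogonal.  They are non-negative, so $R_0$ and
    $R_1$ are disjoint.  The three terms in $|R_0|+|R_1|=|S|$ are powers of
    two, which forces $|R_0|=|S|/2$.  Thus $R_0$ is a hyperplane in $S$:
    some linear polynomial $\ell$ is $0$ on $R_0$ and $1$ on $R_1$.  So
    $R=\{(x,\zbar)\mid \zbar\in S,\ x=\ell(\zbar)\}$, which is affine.
\end{proof}

The zero function belongs to both tractable classes, so consider a non-zero
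$f\in\Gamma$.  Solving the equations of its support divides its variables
into free variables $\xbar$ and dependent variables $y_j=\ell_j(\xbar)$,
where each $\ell_j$ is linear.  After reordering the variables, we have
\begin{equation}
\label{eq:normal}
    f(\xbar,\ybar)=h(\xbar)\prod_j\,[y_j=\ell_j(\xbar)]\,,
\end{equation}
where $h$ is nowhere zero.  Moreover, $h\in\clone$, because
$h(\xbar)=\sum_{\ybar}f(\xbar,\ybar)$.


\subsection{Pure affine functions}

\begin{lemma}
\label{lemma:no-bias}
    If $\clone$ contains no bias, then every $f\in\Gamma$ is pure affine of
    degree at most two.
\end{lemma}
\begin{proof}
    Write $f$ as in~(\ref{eq:normal}).  Fixing all but one of the variables
    of $h^2$ gives a positive unary function in $\clone$, which must be
    constant.  So changing one variable never changes $|h|$, and
    $h=w(-1)^s$ for a rational $w>0$ and a polynomial $s$ over \GFtwo.  It
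    remains to show that $s$ has degree at most two.

    Suppose not.  Among the monomials of $s$ of degree at least three,
    choose one of least degree, say $x_1\cdots x_r$.  Fix $x_4,\dots,x_r$
    to~$1$, and the variables outside this monomial to~$0$.  By minimality,
    no other monomial becomes $x_1x_2x_3$, so the resulting polynomial
    $s'(x_1,x_2,x_3)$ contains $x_1x_2x_3$.  On $\{0,1\}^3$, this monomial
    takes the value $1$ once, while every other monomial does so an even
    number of times.  Hence $w(-1)^{s'}\in\clone$ has an odd number of
    negative values.  Its rows are therefore vectors in $\{w,-w\}^4$ that
    differ in exactly one or three places.  Such vectors are neither
    linearly dependent nor orthogonal, a contradiction.
\end{proof}


\subsection{Product-type functions}

\begin{lemma}
\label{lemma:bias}
    If $\clone$ contains a bias, then every $f\in\Gamma$ is of product type
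    of degree at most one.
\end{lemma}
\begin{proof}
    Let the bias be $U(x)=b\lambda^x$, with $b,\lambda>0$ and
    $\lambda\neq1$.  Say that a function \emph{factorizes} if it is a
    rational constant times a product of rational unary functions.

    We first show, by induction on the arity, that every nowhere-zero
    $g\in\clone$ factorizes.  Arity zero is trivial.  Otherwise, for each
    integer $N\geq0$, the function $g(x,\zbar)\prod_i U(z_i)^N$ is in
    $\clone$.  The inner product of its rows is a positive multiple of
    $p(\lambda^{2N})$, where
    \begin{equation*}
        p(t)=\sum_{\zbar}g(0,\zbar)\,g(1,\zbar)\,t^{\sum_i z_i}\,.
    \end{equation*}
    This polynomial has a non-zero constant term, so
    $p(\lambda^{2N})\neq0$ for some~$N$.  For that $N$, the rows must be
    linearly dependent.  Cancelling the factors $U(z_i)^N$ gives
    $g(x,\zbar)=c^x g(0,\zbar)$ for some rational $c\neq0$, and
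    $g(0,\zbar)$ factorizes by induction.

    Now write $f$ as in~(\ref{eq:normal}).  For each $j$, the function
    \begin{equation*}
        \sum_{\ybar}f(\xbar,\ybar)\,U(y_j)
            =b\,h(\xbar)\,\lambda^{\ell_j(\xbar)}
    \end{equation*}
    is nowhere zero and in $\clone$, so it factorizes.  So does $h$, and
    hence so does $\lambda^{\ell_j(\xbar)}$.  If $\ell_j$ depended on two
    variables, then fixing any others would give the matrix
    $\smat{1&\lambda\\ \lambda&1}$ or $\smat{\lambda&1\\ 1&\lambda}$.  Both
    have rank two, which is impossible for a function that factorizes.
    Therefore $\ell_j$ depends on at most one variable, and
    $[y_j=\ell_j(\xbar)]$ is one of $\delta_0(y_j)$, $\delta_1(y_j)$,
    $\chi_=(x_i,y_j)$ and $\chi_{\neq}(x_i,y_j)$.  As $h$ factorizes,
    (\ref{eq:normal}) is an expression of the required kind.
\end{proof}


\section{Proving the dichotomy}
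\label{sec:Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    If $\Gamma$ lies in one of the two classes, then
    $\numCSP(\Gamma)\in\FP$ by Lemma~\ref{lemma:easy-affine} or
    Lemma~\ref{lemma:easy-product}.  If it lies in neither, then
    Lemmas~\ref{lemma:no-bias} and~\ref{lemma:bias} show that it violates
    the row condition.  So $\numCSP(\Gamma)$ is \numP-hard by
    Lemma~\ref{lemma:hard}, and \FPnumP-complete by
    Section~\ref{sec:Complexity}.
\end{proof}


\end{document}
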